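# Sharp bounds on the consensus time of voter models: optimality of the lollipop and double-star graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest mean consensus time of two variants of the voter model, the maximum being taken over connected networks with $N$ nodes and over initial configurations. Under the link dynamics it is $(1/54+o(1))N^3$, attained by the lollipop graph whose clique has $N/\sqrt3$ nodes. We also find the maximum for a prescribed density of links. Under the invasion process it is $(1/16+o(1))N^3$, attained by the double-star graph, and every asymptotic maximizer is a double star apart from $o(N)$ nodes. For the classical voter rule, the barbell graph is optimal to within a factor of $3.28$.

## I. Introduction

How long a population can remain divided between two opinions depends on who talks to whom. The voter model is the standard setting for this question [1,2]. Nodes of a network imitate their neighbors until all of them agree. When degrees are heterogeneous, the time this takes depends on the update rule. The usual rules are the link dynamics (LD), the voter model rule (VM), and the invasion process (IP) [3].

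Iwamasa and Masuda asked which networks are the slowest [4]. A numerical search on ten nodes led them to the lollipop graph for LD, the barbell graph for VM, and the double-star graph for IP. Approximate calculations and simulations gave times of order $N^3$ in each case. For LD they also proved a cubic upper bound for all networks, by an argument that gives the constant $1/8$.

The cubic order can be established for all three rules. Oliveira bounded the mean coalescence time of reversible random walks by an unspecified constant times the largest hitting time [5]. With the resistance estimate in Sec. III B, this gives $O(N^3)$. Kanade, Mallmann-Trenn, and Sauerwald proved a cubic bound in discrete time [6]. Such bounds cannot decide among the many networks whose consensus time is cubic. More recently, Brewster et al. [7] proved cubic lower bounds, in the present time unit, for the double star and the barbell with $N$ initial opinions. They left open whether slower networks exist. Sharp constants are known for a single random walk, for example for the hitting time [8] and the relaxation time [9]. To our knowledge, none was known for the largest mean consensus time.

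Here we obtain the sharp constants for LD and IP. Let $T_{\max}(G)$ be the mean consensus time on a network $G$, maximized over initial configurations of two opinions. All limits are taken as $N\to\infty$.

**Theorem 1 (LD).** *Uniformly for $N-1\le M\le\binom N2$, the maximum over connected networks with $N$ nodes and $M$ links is*
$$\max_G T_{\max}(G)=\frac{MN}{4}\left[\Big(1-\frac{2M}{N^2}\Big)^2+o(1)\right],$$
*and a lollipop graph attains this value. The maximum over all $M$ is $(1/54+o(1))N^3$, attained when the clique has $(1/\sqrt3+o(1))N$ nodes.*

**Theorem 2 (VM).** *Let $\kappa=\frac18+\ln2<0.82$. The maximum over connected networks with $N$ nodes satisfies*
$$\Big(\frac1{54}-o(1)\Big)N^3\le\max_G T_{\max}(G)\le\Big(\frac{2\kappa}{27}+o(1)\Big)N^3 .$$
*The lower bound holds for the barbell graph.*

**Theorem 3 (IP).** *The maximum of $T_{\max}$ over connected networks with $N$ nodes is $(1/16+o(1))N^3$, and the double-star graph attains this value. In any sequence of networks attaining it, there are two adjacent nodes each having $N/2-o(N)$ neighbors of degree one.*

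Table I collects the results. Section III develops general inequalities, and Sec. IV applies them to the three rules. Section V treats the random initial condition used in Ref. [4].

**Table I.** Leading coefficient of $\max_G T_{\max}(G)/N^3$.

| Rule | Network | Lower bound | Upper bound for all networks |
|---|---|---|---|
| LD | Lollipop | $1/54$ | $1/54$ |
| VM | Barbell | $1/54$ | $0.0607$ |
| IP | Double star | $1/16$ | $1/16$ |

## II. Model

Networks are simple, undirected, and connected. Node $x$ has degree $d_x$ and state $\eta_x\in\{0,1\}$. Each update takes time $1/N$.

- Under LD, a uniformly chosen link is given a random direction, and one endpoint copies the other.
- Under VM, a uniformly chosen node copies a uniformly chosen neighbor.
- Under IP, a uniformly chosen node is copied by a uniformly chosen neighbor.

The mean consensus time is unchanged if updates occur at Poisson rate $N$. Node $x$ then copies a given neighbor $y$ at rate $N/(2M)$, $1/d_x$, or $1/d_y$, respectively. After a change of time unit, all three rates take the form $1/(w_xr_{xy})$, with the following node weights and link resistances.

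| Rule | $w_x$ | $r_{xy}$ | Time unit |
|---|---|---|---|
| LD | $1/N$ | $1/N$ | $2MN$ |
| VM | $d_x/N^2$ | $1/N$ | $N^3$ |
| IP | $1/(Nd_x)$ | $d_xd_y/N^2$ | $N^3$ |

We work in these units and write $\tau$ for the rescaled $T_{\max}$. The weight of a set $A$ is $w(A)$, and the total weight is $W$. In all cases $W\le1$ and $r_{xy}\le1$. We write $u^+=\max(u,0)$.

Define
$$\Delta\phi(x)=\sum_{y\sim x}\frac{\phi_x-\phi_y}{r_{xy}},\qquad 
\mathcal E(\phi,\psi)=\sum_{\text{links }xy}\frac{(\phi_x-\phi_y)(\psi_x-\psi_y)}{r_{xy}},$$
and $\mathcal E(\phi)=\mathcal E(\phi,\phi)$. We use the following standard facts about electrical networks [10,11]. The effective resistance $R(x,y)$ is a metric and is nondecreasing in each link resistance. A unit current between two nodes carries at most one unit through any link. Harmonic functions minimize $\mathcal E$ for given boundary values. Finally,
$$(\phi_x-\phi_y)^2\le R(x,y)\,\mathcal E(\phi).\tag{1}$$

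## III. Bounds for general networks

### A. Martingale identities

Fix an initial configuration, and let $\mathcal L$ be the generator of the dynamics. Write $I[g]$ for the expected time integral of $g(\eta)$ up to consensus. Thus $I[1]$ is the mean consensus time. By Dynkin's formula, $I[\mathcal Lg]$ is the expected final value of $g$ minus its initial value.

For any two nodes, let $t_{xy}=I[\mathbf 1\{\eta_x\ne\eta_y\}]$. These times satisfy the triangle inequality, and $t_{xy}\le\tau$. Put
$$v_x=w_x\sum_{y\sim x}\frac{t_{xy}}{r_{xy}},$$
which is $w_x^2$ times the expected number of flips of $x$.

For a function $\phi$ on the nodes, let $Y=\sum_xw_x\phi_x\eta_x$ and $m=\sum_xw_x\phi_x$. Then
$$\mathcal LY=-\mathcal E(\phi,\eta).\tag{2}$$
The function $Y(m-Y)$ vanishes at consensus, so Dynkin's formula gives
$$\sum_x\phi_x^2v_x=Y(0)\,[m-Y(0)]+I[(m-2Y)\mathcal LY].\tag{3}$$
For $\phi\equiv1$, Eq. (2) says that $X=\sum_xw_x\eta_x$ is a martingale. Hence state $1$ wins with probability $p=X(0)/W$, and
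$$\sum_xv_x=W^2p(1-p).\tag{4}$$
Bounding consensus times by this total variance is a classical method (Ref. [10], Chap. 14, and Ref. [4]). We sharpen it by determining how much of the variance arises near nodes of large degree.

Equation (2) also supplies all our lower bounds. Let $\phi_x=1$, $\phi_y=0$, and let $\phi$ be harmonic elsewhere. Then $\mathcal LY=(\eta_y-\eta_x)/R(x,y)$, so
$$\tau\ge I[\eta_x-\eta_y]=R(x,y)\,[Y(0)-mp].\tag{5}$$

### B. An upper bound from entropy and resistance

Let
$$H(p)=-p\ln p-(1-p)\ln(1-p),\qquad f(p)=\tfrac12p(1-p)+H(p)\le\kappa .$$
The function $H$ is familiar from the mean-field consensus time [3]. The next inequality holds on every network. It lets us lower the resistance of any link, at the price of a fraction of the time for which its endpoints disagree.

**Lemma 1.** *Choose $0\le r'_e\le r_e$ for every link $e$. Let $\rho'$ be the largest effective resistance in the network with resistances $r'$. Then*
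$$I[1]\le\sum_e\Big(1-\frac{r'_e}{r_e}\Big)t_e+W\rho'f(p).\tag{6}$$

*Proof.* By continuity, assume that all $r'_e>0$. Multiplying the weights by a constant multiplies all times by that constant, so assume also that $W=1$.

Let $\mathcal G$ be the pseudoinverse of the Laplacian for $r'$, and put $\|a\|^2=a^\top\mathcal Ga$ for vectors with zero sum. If $\mathbf e_x$ denotes a coordinate vector, then $\|\mathbf e_x-\mathbf e_y\|^2$ is the effective resistance for $r'$. By convexity, $\|\nu-\nu'\|^2\le\rho'$ for any two probability vectors.

For $\eta\in[0,1]^N$ with $0<X<1$, define the probability vectors
$$\nu_1(x)=\frac{w_x\eta_x}{X},\qquad\nu_0(x)=\frac{w_x(1-\eta_x)}{1-X}.$$
Since $w=X\nu_1+(1-X)\nu_0$, we can define
$$\Psi=\tfrac12X(1-X)\|\nu_1-\nu_0\|^2=\tfrac12\left[X\|\nu_1-w\|^2+(1-X)\|\nu_0-w\|^2\right].$$
Write $\partial_x=\partial/\partial\eta_x$. We have $\partial_x\nu_1=w_x(\mathbf e_x-\nu_1)/X$ and $\partial_x\nu_0=-w_x(\mathbf e_x-\nu_0)/(1-X)$. Therefore
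$$\partial_x\Psi=\frac{w_x}{2}\left(\|\mathbf e_x-\nu_0\|^2-\|\mathbf e_x-\nu_1\|^2\right),\tag{7}$$
$$\partial_x^2\Psi=w_x^2\left(\frac{\|\mathbf e_x-\nu_1\|^2}{X}+\frac{\|\mathbf e_x-\nu_0\|^2}{1-X}\right)\le\frac{w_x^2\rho'}{X(1-X)} .$$
Because $H''(X)=-1/[X(1-X)]$, the function $\Phi=\Psi+\rho'H(X)$ is concave in each coordinate. It satisfies $0\le\Phi\le\rho'f(X)$, so it extends continuously by zero to the two consensus configurations.

Now let $\eta\in\{0,1\}^N$ be any other configuration. By Eq. (7), $\partial_x\Phi/w_x$ equals $u_x$ plus a term independent of $x$, where $u=\mathcal G(\nu_1-\nu_0)$. Concavity bounds the change of $\Phi$ in a flip by its linear approximation. Thus
$$\mathcal L\Phi\le\sum_x\frac{\partial_x\Phi}{w_x}\sum_{y\sim x}\frac{\eta_y-\eta_x}{r_{xy}}=-\mathcal E(u,\eta).$$
For a link $e=xy$ with $\eta_x=1$ and $\eta_y=0$, put $j_e=(u_x-u_y)/r'_e$. This is the current through $e$ when a unit current enters according to $\nu_1$ and leaves according to $\nu_0$. All of it crosses from state $1$ to state $0$, so $\sum j_e=1$ over the disagreeing links. It is an average of unit currents between pairs of nodes, so $j_e\le1$. Summing over disagreeing links,
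$$\mathcal L\Phi\le-\sum_e\frac{r'_e}{r_e}j_e\le-1+\sum_e\Big(1-\frac{r'_e}{r_e}\Big).$$
Dynkin's formula gives Eq. (6). ∎

With $r'=r$ and $\rho=\max_{x,y}R(x,y)$, the lemma gives
$$I[1]\le W\rho f(p),\qquad\tau\le\kappa W\rho.\tag{8}$$
A node is adjacent to at most three nodes of a shortest path. This yields the classical fact that the degrees along such a path sum to at most $3N$. Hence $\rho\le3$ under IP, while $\rho\le1$ under LD and VM. In particular, $\tau<3$ in all cases.

The next estimate shows that a node rarely disagrees with much of the weight that is electrically close to it. It is proved in Appendix A.

**Lemma 2.** *For every initial configuration, node $x$, and $\varepsilon>0$,*
$$\sum_{z:\,R(x,z)\le\varepsilon}w_zt_{xz}\le\sqrt\varepsilon .$$

### C. Clusters around nodes of large degree

To prove an asymptotic upper bound, it suffices to consider a sequence of networks with $N\to\infty$ and $\tau\to\tau_\infty>0$. By Eq. (8), $W$ and $\rho$ are then bounded away from zero. We pass to subsequences freely, and use the same letter for a bounded parameter and its limit.

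Fix $0<\delta<1$. Call a node *heavy* if its degree is at least $\delta N$, and *light* otherwise. Let $h=\lceil2/\delta\rceil$. By inclusion–exclusion, among any $h$ heavy nodes there are two with at least $2N/h^2$ common neighbors. Two nodes with $j$ common neighbors satisfy
$$R(x,y)\le2/j.\tag{9}$$
Thus a maximal set of heavy nodes with mutual resistances above $h^2/N$ has fewer than $h$ members.

Pass to a subsequence on which its size is constant and its mutual resistances converge. Keep one node from each group whose mutual resistances tend to zero. This gives a fixed number $k\ge0$ of *centers* $x_1,\dots,x_k$. Their mutual resistances are bounded away from zero, and every heavy node is within resistance $o(1)$ of a center.

Let $B_i(s)=\{z:R(x_i,z)\le s\}$. By a diagonal argument, we may assume that $w(B_i(s))$ converges for every rational $s>0$. Define
$$\mu_i=\lim_{s\downarrow0}\lim_{N\to\infty}w(B_i(s)).$$
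Choose $\varepsilon=\varepsilon_N\ge N^{-1/2}$ tending to zero so slowly that the *clusters* $A_i=B_i(\varepsilon)$ contain all heavy nodes and $w(A_i)\to\mu_i$. Then also $w(B_i(2\varepsilon))\to\mu_i$. Let $V_i$ be the set of heavy nodes in $A_i$.

The weight that disagrees with its own center is
$$U(\eta)=\sum_i\sum_{z\in A_i}w_z\mathbf 1\{\eta_z\ne\eta_{x_i}\}.$$
Lemma 2 gives $I[U]\le k\sqrt\varepsilon$. From any start, the process therefore reaches a configuration with $U\le\varepsilon^{1/4}$ in mean time at most $k\varepsilon^{1/4}$. By the strong Markov property, there are initial configurations with
$$U(\eta(0))\to0,\qquad I[1]\to\tau_\infty.\tag{10}$$
We use these configurations in all the upper bounds, and put $q=\lim\min(p,1-p)$.

Fix a rational $0<s<1$ so small that, for large $N$, the balls $B_i=B_i(s)$ are disjoint and none is the whole network. Let $\beta=\max_i\lim w(B_i\setminus A_i)$, with $\beta=0$ if $k=0$. Then $\beta\to0$ as $s\to0$. The following two bounds on the variance near a center are proved in Appendix B.

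**Lemma 3.** *For each $i$,*
$$\sum_{z\in B_i}v_z\ge\mu_i^2q-2\beta-o(1).\tag{11}$$
*If $F_i$ is a set of at most $k$ links joining $A_i$ to other clusters, then also*
$$\sum_{z\in B_i}v_z\ge(\mu_i-2\beta)^+\sum_{e\in F_i}\frac{t_e}{r_e}-o(1).\tag{12}$$

We always let $N\to\infty$ first, then $s\to0$, and finally $\delta\to0$.

## IV. The slowest networks

### A. Lollipop graph and LD

#### 1. Upper bound

Here $W=1$ and $\mu_i=\lim|A_i|/N$. Let $\alpha=\lim2M/N^2$. Adjacent heavy nodes are within resistance $1/N$, so they lie in the same cluster for large $N$. At most $2\delta N^2$ ordered pairs of adjacent nodes include a light node. Hence
$$\sum_i\mu_i^2\ge\alpha-2\delta.\tag{13}$$

Let $E_0$ be the set of links with both endpoints outside $\bigcup_iB_i$. Under LD, $v_x=\sum_{y\sim x}t_{xy}$. Equations (4) and (11) therefore give
$$2\sum_{e\in E_0}t_e\le q(1-q)-q\sum_i\mu_i^2+2k\beta+o(1).\tag{14}$$

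Apply Lemma 1 with $r'_e=0$ on $E_0$ and $r'_e=r_e$ elsewhere. A link outside $E_0$ has both endpoints within resistance $s+1/N$ of some center. Follow any path, and on reaching such a link, skip to the last node of the path that is this close to the same center. Each center is used at most once, so $\rho'\le2k(s+1/N)$.

Combining Eqs. (6), (10), (13), and (14), and letting $s\to0$, we obtain
$$\tau_\infty\le\tfrac12q\,(1-\alpha+2\delta-q)\le\tfrac18(1-\alpha+2\delta)^2 .$$
Since $\delta$ is arbitrary, $\tau_\infty\le(1-\alpha)^2/8$.

#### 2. Lower bound

Given $M$, let $n\ge1$ be the least integer with $\binom n2+N-n\ge M$. The lollipop graph with $M$ links consists of a clique on $n-1$ nodes, a node $y$ joined to as many clique nodes as needed, and a chain of $L=N-n$ further nodes attached to $y$. Then $L/N\to\ell=1-\sqrt\alpha$. We may assume $\alpha<1$, since otherwise the upper bound is zero.

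Number the chain $1,\dots,L$ from its free end, and use Eq. (5) for nodes $1$ and $y$. We have $R(1,y)=L/N$, $\phi_z=(L+1-z)/L$ on the chain, and $\phi=0$ elsewhere. Give state $1$ to the first $j$ nodes only, where $j/N\to p=(1-\alpha)/2$. This is possible because $(1-\alpha)/2<\ell$. Then
$$\tau\ge\frac1{N^2}\left[\sum_{z=1}^j(L+1-z)-\frac jN\,\frac{L(L+1)}2\right]\longrightarrow\ell p-\frac{p^2}2-\frac{p\ell^2}2=\frac{(1-\alpha)^2}{8},$$
where we used $2\ell-\ell^2=1-\alpha$.

The two bounds agree along every sequence for which $2M/N^2$ converges, so the result is uniform in $M$. The time unit is $2MN$, and $\alpha(1-\alpha)^2/8$ has its unique maximum $1/54$ at $\alpha=1/3$. This proves Theorem 1.

### B. Barbell graph and VM

#### 1. Upper bound

Let $a_i=\lim|V_i|/N$, with $a_1$ the largest, and let $a=\sum_ia_i$. A shortest path contains at most $3/\delta$ heavy nodes, so $\rho\le1-a$ in the limit. The counting that gave Eq. (13) shows that, in the limit,
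$$W\le\sum_ia_i^2+2\delta,\qquad W-w(A_1)\le\sum_{i\ge2}a_i^2+2\delta .$$

If $k=0$ or $a_1\le a/2$, then $Wf(p)\le\kappa(a^2/2+2\delta)$.

Otherwise, put $P=a_1^2+2\delta$ and $Q=(a-a_1)^2+2\delta\le P$. Then $W\le P+Q$. By Eq. (10), the state not held by $x_1$ has limiting initial weight at most $Q$. It follows that $W^2p(1-p)\le PQ$. The inequality $H(p)\le2\ln2\,\sqrt{p(1-p)}$ [12] gives $f(p)\le2\kappa\sqrt{p(1-p)}$, so $Wf(p)\le2\kappa\sqrt{PQ}$.

In both cases $Wf(p)\le2\kappa(a/2+\sqrt{2\delta})^2$. Equation (8) and the limit $\delta\to0$ give
$$\tau_\infty\le\frac\kappa2\max_{0\le a\le1}a^2(1-a)=\frac{2\kappa}{27}.$$

#### 2. Lower bound

Join two cliques of $\lfloor N/3\rfloor$ nodes by a chain containing the remaining nodes. Give state $1$ to one clique only. Use Eq. (5) for the two nodes where the chain is attached, with $x$ in that clique. Then $R(x,y)\to1/3$, $Y(0)\to1/9$, $m\to1/9$, and $p\to1/2$. Hence $\tau\ge1/54-o(1)$, which proves Theorem 2.

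### C. Double-star graph and IP

#### 1. Upper bound

Under IP, a link has large resistance only if it joins two hubs. A hub may have little weight around it, in which case Eq. (12) is weak. We first show that such hubs reduce the total weight.

Let $y_i$ be a node of largest degree in $V_i$. Put $n_i=\lim d_{y_i}/N$ and $D=1-\lim W$. We claim that
$$\sum_in_i\le1,\qquad\sum_i(n_i-\mu_i)^+\le D.\tag{15}$$
By Eq. (9), the neighborhoods of different $y_i$ overlap in $O(1)$ nodes. This gives the first inequality.

The neighbors of $y_i$ with degree at most $\sqrt N$ lie in $B_i(2\varepsilon)$. Its other neighbors have total weight at most $N^{-1/2}$. Thus
$$\sum_{z\sim y_i}\Big(\frac1N-w_z\Big)\ge n_i-\mu_i-o(1).$$
The terms $1/N-w_z$ are nonnegative and sum to $1-W$ over all nodes. This gives the second inequality.

Next, form an auxiliary graph by contracting each $V_i$ to a point and keeping the links that have a light endpoint. Add a minimal set $F$ of links of the network between different $V_i$ that makes this graph connected. The set $F$ is a forest on $\{1,\dots,k\}$. Along a subsequence the forest is fixed, and its resistances have limits $0<r_{ij}\le n_in_j$.

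Sum Eq. (12) over $i$, use Eq. (4), and let $s\to0$. Since $t_e/r_e$ is bounded independently of $s$ for $e\in F$,
$$\limsup_{N\to\infty}\sum_{e=ij\in F}(\mu_i+\mu_j)\frac{t_e}{r_e}\le\frac{W^2}4.\tag{16}$$

For a constant $\gamma\ge0$, set
$$r'_e=[r_e-\gamma(\mu_i+\mu_j)]^+\qquad(e=ij\in F),$$
and leave all other resistances unchanged. To bound $\rho'$, take a shortest path in the auxiliary graph. Every link at a light node has been kept, so each node of the network is adjacent to at most three light nodes of this path. Their degrees therefore sum to at most $3N$. The path has the following costs besides the links of $F$.

- Links between two light nodes have total resistance at most $3\delta$.
- At most two links meet each $V_i$, so links between a light and a heavy node contribute at most $2\delta\sum_in_i+o(1)\le2\delta+o(1)$.
- Passing between two nodes of one $V_i$ costs at most $2\varepsilon$, and this happens at most $k$ times.

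Hence $\rho'\le\sum_{e\in F}r'_e+5\delta+o(1)$. Lemma 1 and Eq. (16) give
$$\tau_\infty\le\frac{\gamma W^2}4+\kappa W\,(S_\gamma+5\delta),\qquad S_\gamma=\sum_{ij\in F}[r_{ij}-\gamma(\mu_i+\mu_j)]^+.\tag{17}$$

Choose $\gamma=1/(4W)$. Consider the links that contribute positively to $S_\gamma$. Let $\Lambda$ be the set of their endpoints, and put $\sigma=\sum_{i\in\Lambda}n_i\le1$. A forest is bipartite, so the sum of $n_in_j$ over these links is at most $\sigma^2/4$. By Eq. (15), the sum of $\mu_i+\mu_j$ over them is at least $\sum_{i\in\Lambda}\mu_i\ge(\sigma-D)^+$. Therefore
$$S_\gamma\le\frac{\sigma^2}4-\frac{(\sigma-D)^+}{4W}\le\frac{D^2}4 .$$
The last step is immediate for $\sigma\le D$. On $[D,1]$ the middle expression is convex, with endpoint values $D^2/4$ and $0$.

Let $\delta\to0$ in Eq. (17). Since $W=1-D$ and $4WD\le1$,
$$\tau_\infty\le\frac{W+4\kappa WD^2}{16}\le\frac{1-(1-\kappa)D}{16}\le\frac1{16}.\tag{18}$$

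#### 2. Lower bound

Join the hubs $x$ and $y$ of two stars with $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ nodes. Give state $1$ to the star of $x$ only. In Eq. (5), $\phi$ is the indicator of that star and $R(x,y)\to1/4$. The quantities $Y(0)$, $m$, and $p$ all tend to $1/2$. Hence $\tau\ge1/16-o(1)$.

#### 3. Structure of the maximizers

Suppose that $\tau_\infty=1/16$. Because $\kappa<1$, Eq. (18) forces $D=0$. Every node of degree at least two has weight at most $1/(2N)$, so all but $o(N)$ nodes are leaves. A common neighbor of two nodes is not a leaf. Hence $d_x+d_y\le N+o(N)$ uniformly over distinct $x$ and $y$.

Along a subsequence, let
$$\Gamma=\lim_{N\to\infty}\ \max_{\text{links }xy}\frac{d_xd_y}{N(d_x+d_y)} .$$
By Eq. (15), $n_i\le\mu_i$. Thus $r_{ij}\le\Gamma(n_i+n_j)\le\Gamma(\mu_i+\mu_j)$, and $S_\Gamma=0$. Equation (17) with $\gamma=\Gamma$ and $\delta\to0$ now gives $\Gamma\ge1/4$. On the other hand,
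$$\frac{d_xd_y}{d_x+d_y}=\frac{d_x+d_y}4-\frac{(d_x-d_y)^2}{4(d_x+d_y)} .$$
Both endpoints of a maximizing link must therefore have degree $N/2+o(N)$, and all but $o(N)$ of their neighbors are leaves. Every subsequence has a further subsequence with this property, so the whole sequence has it. This completes the proof of Theorem 3.

## V. Discussion

For the slowest initial configuration, the lollipop and double-star graphs proposed by Iwamasa and Masuda are asymptotically optimal among all networks. The best lollipop for this quantity has about $57.7\%$ of its nodes in the clique. The lollipop with half of its nodes in the clique, studied in Ref. [4], has $\alpha=1/4$ and the smaller coefficient $9/512$.

Reference [4] averages over initial configurations that divide the nodes as equally as possible. Denote that average by $\langle T\rangle$. A standard duality argument relates it to $T_{\max}$ [10,13]. Let $P_t$ be the probability that the dual coalescing walkers have not all merged by time $t$. From any start, the probability of no consensus at time $t$ is at most $P_t$. In a random balanced configuration, two distinct nodes disagree with probability at least $1/2$, so the probability of no consensus is at least $P_t/2$. Hence
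$$\tfrac12T_{\max}\le\langle T\rangle\le T_{\max}.$$
All the upper bounds in Table I thus hold for $\langle T\rangle$. For this average, the lollipop and the double star are optimal to within a factor of $2+o(1)$.

The same argument bounds the mean consensus time with $N$ distinct opinions by $2T_{\max}$. For IP, which is the birth–death process of Ref. [7], this gives at most $(1/8+o(1))N^4$ update steps.

Three questions are not settled here. The first is the sharp constant under VM, where our bounds differ by the factor $4\kappa<3.28$. We expect the barbell value $1/54$ to be correct, as it is for the relaxation time [9]. The second is the sharp constant for $\langle T\rangle$. The third is the exact maximizer for a given finite $N$, which depends on terms below the leading order.

## Appendix A: Proof of Lemma 2

For $y\ne z$, Dynkin's formula applied to $\mathbf 1\{\eta_y\ne\eta_z\}$ gives
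$$\frac{(\Delta t_{\cdot z})(y)}{w_y}+\frac{(\Delta t_{\cdot y})(z)}{w_z}=\mathbf 1\{\eta_y(0)\ne\eta_z(0)\},$$
where $t_{\cdot z}$ is the function $u\mapsto t_{uz}$. Multiply by $w_yw_zt_{yz}$ and sum over ordered pairs. Diagonal terms may be included because $t_{zz}=0$. We obtain
$$2\sum_zw_z\,\mathcal E(t_{\cdot z})\le2W^2p(1-p)\,\tau\le\tau/2 .$$
Since $\tau<3$, it follows that $\sum_zw_z\mathcal E(t_{\cdot z})\le1$.

By Eq. (1), $t_{xz}^2=(t_{xz}-t_{zz})^2\le R(x,z)\,\mathcal E(t_{\cdot z})$. The Cauchy–Schwarz inequality and $W\le1$ now give
$$\sum_{z:\,R(x,z)\le\varepsilon}w_zt_{xz}\le\sqrt\varepsilon\sum_zw_z\sqrt{\mathcal E(t_{\cdot z})}\le\sqrt\varepsilon .\qquad∎$$

## Appendix B: Proof of Lemma 3

Write $x,A,B,\mu$ for $x_i,A_i,B_i,\mu_i$. Let $\phi$ equal $1$ at $x$, vanish outside $B$, and be harmonic on $B\setminus\{x\}$. Then $0\le\phi\le1$. Put $C=\mathcal E(\phi)$.

*Step 1: $C$ is bounded for fixed $s$.* We use a known covering argument for resistance metrics; see, for example, Ref. [14].

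There is a set $\mathcal N$ of bounded size such that every node is within resistance $s/8$ of $\mathcal N$. Under LD and VM, take a maximal set with mutual graph distances above $sN/8$. The graph balls of radius $sN/16$ around its members are disjoint, so $|\mathcal N|\le16/s$.

Under IP, define heavy nodes for the moment using $\delta'=s/32$. If there are none, the bound on the degree sum along a shortest path gives $\rho\le3\delta'$. Otherwise, the same bound puts every node within resistance $3\delta'$ of a heavy node at least graph distance from it. By Sec. III C, all these heavy nodes are within resistance $O(1/N)$ of a set of bounded size.

For each $z\in\mathcal N$ with $R(x,z)\ge s/2$, let $\psi^z$ equal $1$ at $x$, vanish at $z$, and be harmonic elsewhere. Its energy is at most $2/s$. Every $y\notin B$ is within $s/8$ of such a node $z$, and then $\psi^z_y\le1/2$ by Eq. (1). Thus $(2\min_z\psi^z-1)^+$ has the same boundary values as $\phi$. The energy of a minimum is at most the sum of the energies, so $C\le8|\mathcal N|/s$.

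*Step 2: a lower bound on the variance.* For $b\notin B$, put $C_b=\sum_{y\sim b}\phi_y/r_{yb}$. Then $\Delta\phi(b)=-C_b$ and $\Delta\phi(x)=\sum_bC_b=C$. Define
$$K=\sum_{b\notin B}C_b\mathbf 1\{\eta_b\ne\eta_x\}\le C,\qquad Z=\sum_zw_z\phi_z\mathbf 1\{\eta_z\ne\eta_x\},\qquad J=I[K].$$
Let $Y$ and $m$ correspond to this $\phi$. If $\eta_x=0$, then $Y=Z$ and, by Eq. (2), $\mathcal LY=K$. If $\eta_x=1$, then $Y=m-Z$ and $\mathcal LY=-K$. In both cases
$$(m-2Y)\mathcal LY=(m-2Z)K .$$
By Eq. (1), $\phi\ge1-\sqrt{C\varepsilon}$ on $A$, so $m\ge\mu-o(1)$. Also $Z\le w(B\setminus A)+U$. Finally, $I[UK]\le Ck\sqrt\varepsilon\to0$ and $J\le3C$. Equation (3) therefore gives
$$\sum_{z\in B}v_z\ge(\mu-2\beta)^+J-o(1),\tag{B1}$$
where the positive part is allowed because the left side is nonnegative.

*Step 3: proof of Eq. (11).* Since $|\mathcal LY|=K$, Dynkin's formula and Eq. (10) give
$$J\ge|mp-Y(0)|\ge m\min(p,1-p)-Z(0)\ge\mu q-\beta-o(1).$$
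For $\mu\le1$ and $q\le1/2$, we have $(\mu-2\beta)^+(\mu q-\beta)^+\ge\mu^2q-2\beta$. Equation (11) follows from Eq. (B1).

*Step 4: proof of Eq. (12).* We may assume $\mu>0$. For $y\in A$, the triangle inequality and Lemma 2 give
$$w(A)\,t_{xy}\le\sum_{z\in A}w_z(t_{xz}+t_{yz})\le\sqrt\varepsilon+\sqrt{2\varepsilon}.$$
Thus $t_{xy}\to0$ uniformly over $y\in A$. Write each link of $F_i$ as $yb$, with $y\in A$ and $b\notin B$. Then $\phi_y\to1$ and $r_{yb}\ge R(y,b)\ge s-\varepsilon$. Hence
$$J=\sum_{b\notin B}C_bt_{xb}\ge\sum_{yb\in F_i}\frac{\phi_y\,(t_{yb}-t_{xy})}{r_{yb}}=\sum_{e\in F_i}\frac{t_e}{r_e}-o(1).$$
Substitution into Eq. (B1) gives Eq. (12). ∎

## References

[1] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[2] C. Castellano, S. Fortunato, and V. Loreto, Statistical physics of social dynamics, Rev. Mod. Phys. **81**, 591 (2009).

[3] V. Sood, T. Antal, and S. Redner, Voter models on heterogeneous networks, Phys. Rev. E **77**, 041121 (2008).

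[4] Y. Iwamasa and N. Masuda, Networks maximizing the consensus time of voter models, arXiv:1404.6360 (2014).

[5] R. I. Oliveira, On the coalescence time of reversible random walks, Trans. Amer. Math. Soc. **364**, 2109 (2012); arXiv:1009.0664.

[6] V. Kanade, F. Mallmann-Trenn, and T. Sauerwald, On coalescence time in graphs: When is coalescing as fast as meeting?, arXiv:1611.02460.

[7] D. A. Brewster, J. Svoboda, D. Roscow, K. Chatterjee, J. Tkadlec, and M. A. Nowak, Maintaining diversity in structured populations, PNAS Nexus **4**, pgaf252 (2025); arXiv:2503.09841.

[8] G. Brightwell and P. Winkler, Maximum hitting time for random walks on graphs, Random Struct. Algorithms **1**, 263 (1990).

[9] S. G. Aksoy, F. Chung, M. Tait, and J. Tobin, The maximum relaxation time of a random walk, Adv. Appl. Math. **101**, 1 (2018).

[10] D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph (2002, recompiled 2014).

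[11] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[12] J. Lin, Divergence measures based on the Shannon entropy, IEEE Trans. Inf. Theory **37**, 145 (1991).

[13] D. Aldous, Interacting particle systems as stochastic social dynamics, Bernoulli **19**, 1122 (2013); arXiv:1309.6766.

[14] D. A. Croydon, Scaling limits of stochastic processes associated with resistance forms, Ann. Inst. H. Poincaré Probab. Statist. **54**, 1939 (2018).
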